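\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}

\newcommand{\sphere}{\mathbb{S}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\Db}{\overline{D}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\GL}{\operatorname{GL}}
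\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Map}{\operatorname{Map}_{\mathrm{cts}}}
\newcommand{\colim}{\operatorname{colim}}

\title{Tate Frobenius and chromatic blueshift for finite spectra of every type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang showed that the Tate-Frobenius induces an equivalence $L_{n-1}L_{\K(n)}Y\to (L_{\K(n)}Y)^{t\Sigma_p}$ when $Y$ is a finite $p$-local spectrum of type $n-1$. We determine all finite $Y$ for which this map is an equivalence. If $n\leq p$, it is one for every $Y$, the sphere included. If $n>p$, it fails to be one for every $Y$ of type less than $n-1$.
\end{abstract}
\maketitle

\section{Introduction}

The Tate construction lowers chromatic height: by a theorem of Hovey and Sadofsky \cite{HS}, it takes $L_n$-local spectra with trivial action to $L_{n-1}$-local spectra. Hopkins and Mahowald proposed a formula for the result on finite spectra of type $n-1$, which has the shape of the chromatic splitting conjecture (see \cite{AMS}). Huang \cite{Huang} recently explained this resemblance. For a finite $p$-local spectrum $Y$, the Tate-Frobenius of the $\K(n)$-local sphere gives a map
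\[
\psi_Y\colon L_{n-1}L_{\K(n)}Y\longrightarrow (L_{\K(n)}Y)^{t\Sigma_p},
\]
and he proved that it is an equivalence when $Y$ has type $n-1$.

A complex of type $n-1$ detects only the top chromatic layer of the two sides. One would like to know whether the Tate spectrum of the $\K(n)$-local sphere is the whole chromatic overlap $L_{n-1}L_{\K(n)}\sphere$ and, if not, how far the hypothesis on $Y$ can be relaxed. We answer both questions at all heights and primes.

\begin{maintheorem}[Theorem \ref{main}]
Let $p$ be a prime, let $n\geq 1$, and let $Y$ be a nonzero finite $p$-local spectrum. Then $\psi_Y$ is an equivalence if and only if $n\leq p$ or $Y$ has type at least $n-1$. In particular,
\[
\psi\colon L_{n-1}L_{\K(n)}\sphere\longrightarrow (L_{\K(n)}\sphere)^{t\Sigma_p}
\]
is an equivalence if and only if $n\leq p$.
\end{maintheorem}

For example, $(L_{\K(2)}\sphere)^{t\Sigma_p}\simeq L_1L_{\K(2)}\sphere$ at every prime. For $p>n+1$, the theorem carries the filtration of the overlap by $2^n$ localized spheres \cite{OAIb} over to the Tate spectrum. In type $n-1$, Huang also identifies the target with $(L_nY)^{t\Sigma_p}$; we make no such claim in lower types.

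As in \cite{Huang}, we start from Morava descent. At height $h<n$ the Tate-Frobenius is a finite \'etale cover, which corresponds to a parahoric subgroup of $\GL_{n-h}(\Z_p)$. For $h=n-1$ the cover is trivial, and this is Huang's theorem. For smaller $h$ the map is not a levelwise equivalence of resolutions, so we must compute cohomology. Sections \ref{sec:perf} and \ref{sec:deperf} turn this into a question about explicit representations of $\GL_{n-h}(\Z_p)$. Section \ref{sec:iwahori} proves the required vanishing for $n\leq p$. For $n>p$, Section \ref{sec:class} constructs a class at height $n-2$ that survives the descent spectral sequence of the cofiber.

Much of the geometric input is due to others. The two-tower isomorphism in characteristic $p$ is due to Barthel--Mann--Ray--Schlank--Senger--Weinstein--Zhou \cite{BMR}. Sections \ref{sec:perf} and \ref{sec:deperf} follow the strategy of the OpenAI preprints \cite{OAIa,OAIb}: compact supports, a top Koszul class for the group of translations, and an induction over boundary strata. Proposition \ref{finite} is a form of the coefficient theorem of \cite{OAIa}, and \cite{OAIb} contains a form of Proposition \ref{deperf} and a parabolic weight calculation, both for $p>n+1$. We give proofs because we need every prime. For trivial coefficients and $p>d+1$, the comparison of $\GL_d(\Z_p)$ with its Iwahori subgroup is a theorem of Dotto and Le Hung \cite{DLH}. The rational case follows from the work of Barthel--Schlank--Stapleton--Weinstein \cite{BSSW}; Ragimov \cite{Ragimov} has carried out the rational calculation for all $\pi$-finite spaces. What is new here is the comparison with the Tate construction at the heights $0<h<n-1$, the vanishing up to the sharp bound $n=p$, and the failure beyond it.

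\section*{Notation and Conventions}
\begin{itemize}
\item $\Gamma_h$ is the Honda formal group of height $h$, $S_h$ is its automorphism group, and $\nu\colon S_h\to\F_p^\times$ is the reduced norm modulo $p$. We put $S=S_n$ and $\mathbb G_n=S\rtimes\operatorname{Gal}(\F_{p^n}/\F_p)$.
\item $E_n$ is the Lubin--Tate theory of $\Gamma_n$ over $\F_{p^n}$, $\bG$ is its $p$-divisible group over $\operatorname{Spec}\pi_0E_n$, and $I_h=(p,u_1,\dots,u_{h-1})$.
\item $k=\F_q$ contains $\F_{p^h}$ for all $h\leq n$. Representations are over $k$, and those of profinite groups are smooth. A graded group is called finite if it is finite in each degree.
\item Given $1\leq h<n$, we put $d=n-h$ and $G=\GL_d(\Z_p)$, with congruence subgroups $G_m$ and standard representation $V=k^d$. The subgroup $P\subset G$ is the stabilizer of the standard hyperplane in $\F_p^d$. Its index is prime to $p$, so $k[G/P]=k\oplus\cL$ with $\cL$ self-dual.
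\end{itemize}

\section{Tate-Frobenius and level structures}\label{sec:level}

A $p$-local $\mathbb E_\infty$-ring has a natural Tate-Frobenius map to its $\Sigma_p$-Tate construction \cite[\S IV.1]{NS}, \cite[\S 2]{Huang}. For $L_{\K(n)}\sphere$ the target is $L_{n-1}$-local \cite{HS}. This defines $\psi$, and $\psi_Y=\psi\otimes Y$. Let $Q$ be the cofiber of $\psi$.

Put $C^s=L_{\K(n)}E_n^{\otimes s+1}$. The totalization tower of $C^\bullet$ is pro-constant with value $L_{\K(n)}\sphere$ \cite[Propositions 3.20 and 10.10]{Mathew}. Hence every exact functor preserves this totalization, and the resulting Bousfield--Kan spectral sequence converges strongly.

\begin{lemma}\label{etale}
Through the Tate-Frobenius, $\pi_0(C^\bullet)^{t\Sigma_p}$ is the \'etale $\pi_0C^\bullet$-algebra classifying \'etale quotients of $\bG[p]$ of order $p$.
\end{lemma}

\begin{proof}
The ring $O=E_n^0(B\Sigma_p)/I_{\mathrm{tr}}$ classifies subgroups $\mathbf H\subset\bG$ of order $p$. The power operation $\pi_0E_n\to O$ classifies $\bG/\mathbf H$ and is finite free \cite{Strickland}. It induces the Tate-Frobenius to $\pi_0E_n^{t\Sigma_p}=O[\mathrm{eu}^{-1}]$, where $\mathrm{eu}$ is the Euler class of the reduced permutation representation \cite[\S\S 2--3]{Huang}. This class is invertible exactly where $\mathbf H$ is \'etale.

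Multiplication by $p$ gives an isogeny $\bG/\mathbf H\to\bG$. Its kernel has index $p$ in $(\bG/\mathbf H)[p]$, with quotient $\mathbf H$, and it determines $(\bG,\mathbf H)$. Thus, through the power operation, $O$ classifies the quotients of $\bG[p]$ of order $p$. Inverting $\mathrm{eu}$ selects the \'etale ones, and these deform uniquely. This proves the lemma for $C^0$.

In general, $\pi_0C^s=\Map(\mathbb G_n^s,\pi_0E_n)$ and $\pi_0(C^s)^{t\Sigma_p}=\Map(\mathbb G_n^s,O)[\mathrm{eu}^{-1}]$. The evaluation maps $C^s\to E_n$ are $\mathbb E_\infty$-maps, so the Tate-Frobenius is postcomposition with the power operation, as in \cite[\S 4]{Huang}. It is therefore a base change of the map for $C^0$.
\end{proof}

\begin{lemma}\label{rational}
For all $n$ and $p$, the spectrum $Q$ is rationally trivial.
\end{lemma}

\begin{proof}
Let $\overline O$ be the cokernel of the power operation, a finite free $\pi_0E_n$-module. By Lemma \ref{etale}, we must show that $H^*(\mathbb G_n,\overline O\otimes\pi_tE_n)[1/p]=0$. The center $\Z_p^\times$ acts trivially on $\overline O$, so only $t=0$ can contribute.

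We use two results of \cite[\S\S 3.9 and 6]{BSSW}, for which we extend the residue field to $\overline\F_p$; this does not change the cohomology. First, $[\mathrm{LT}/\mathbb G_n]\cong[\mathcal H/\GL_n(\Z_p)]$, where $\mathrm{LT}$ and $\mathcal H$ are the Lubin--Tate and Drinfeld spaces. Second, there are equivariant maps of condensed algebras
\[
\pi_0E_n[\varepsilon]\to R\Gamma(\mathrm{LT}_{\text{pro\'et}},\widehat\cO^+),\qquad
\Z_p[\varepsilon]\to R\Gamma(\mathcal H_{\text{pro\'et}},\widehat\cO^+),
\]
with $\varepsilon$ exterior of degree $1$, such that each cohomology group of the cones is killed by a power of $p$.

Let $\cL_0$ be the module of $\Z_p$-valued functions on the hyperplanes of $\F_p^n$, modulo constants. Since $O[1/p]$ is the finite \'etale algebra of hyperplanes in $\bG[p]$, the sheaves $\overline O\otimes\widehat\cO^+$ and $\cL_0\otimes\widehat\cO^+$ agree up to bounded $p$-power torsion. Computing their cohomology on the two sides gives
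\[
H^*(\mathbb G_n,\overline O)[1/p][\varepsilon]\cong H^*(\GL_n(\Z_p),\cL_0[1/p])[\varepsilon].
\]
By Lazard's theorem \cite{Lazard}, the group cohomology on the right is $H^*(\mathfrak{gl}_n,\Q_p)\otimes\cL_0[1/p]^{\GL_n(\Z_p)}=0$.
\end{proof}

Now fix $1\leq h<n$. Put $R=k[[u_h,\dots,u_{n-1}]]$, with maximal ideal $\fm$, and write $u=u_h$ and $A=R[1/u]$. Let $B$ be the ind-\'etale $A$-algebra classifying isomorphisms $\bG^0\cong\Gamma_h$ and $\bG^{\text{\'et}}\cong(\Q_p/\Z_p)^d$. It is Galois with group $G\times S_h$. The ring $\Bt$ classifying isomorphisms $\bG\cong\Gamma_h\times(\Q_p/\Z_p)^d$ is a torsor over $A$ under the group scheme
\[
\cG=T\rtimes(G\times S_h),\qquad T=\Hom(\Z_p^d,T_p\Gamma_h).
\]
It is the perfection of $B$, and $\Bt^{p^mT}=B^{1/p^{mh}}$; see \cite[\S 4.3]{CS} and \cite[\S 3]{OAIb}. For a representation $\cF$ of $\cG$ we write $\cF_A=(\Bt\otimes\cF)^{\cG}$.

The $q$-Frobenius of $T$ is multiplication by a power of $p$. Let $T_m$ be the image of its $m$th iterate, so that $\Bt^{T_m}=B^{1/q^m}$. The automorphism $\varphi(x)=x^q$ of $\Bt$ commutes with $S\times G\times S_h$ and conjugates the action of $T_{m+1}$ into that of $T_m$.

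For $h=1$, the group $T$ is diagonalizable. For $h>1$, its representations are the torsion modules over the coordinate ring of its Cartier dual $(\Gamma_h^\vee)^d$, a power series ring. In both cases
\begin{equation}\label{Lambda}
\Lambda:=H^*(T,k)={\textstyle\bigwedge}(V\otimes W),\qquad W=\operatorname{Lie}\Gamma_h^\vee,\quad \dim W=h-1.
\end{equation}
Its top degree is $e=d(h-1)$. Since $[p]$ has zero derivative, the Koszul complex shows that restriction to $T_1$ vanishes in positive degrees. It also shows that corestriction from $T_1$, which is induced by the invariant integral on $T/T_1$, vanishes below degree $e$ and is bijective in degree $e$.

An open subgroup $U\subset G$ defines a finite \'etale algebra of level structures on $\bG^{\text{\'et}}$ over $\pi_0L_{\K(h)}C^s/I_h$. These algebras lift uniquely to a cosimplicial $\mathbb E_\infty$-algebra $C_U^\bullet$ over $L_{\K(h)}C^\bullet$ \cite[Theorem 7.5.0.6]{HA}. Let $\Kb$ be the two-periodic Morava $K$-theory of $(k,\Gamma_h)$, a sum of suspensions of $\K(h)$. By Landweber exactness, $\Kb_0C^s$ classifies isomorphisms between $\Gamma_h$ and the formal group of $C^s$. By Shapiro's lemma for $S\subset\mathbb G_n$, the spectral sequence $E_r(U)$ of $\Kb\otimes C_U^\bullet$ therefore has
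\[
E_2^{s,2j}(U)=H^s(S,B^U),\qquad E_2^{s,2j+1}(U)=0.
\]
By Lemma \ref{etale}, the $\K(h)$-localized Tate-Frobenius is $C_G^\bullet\to C_P^\bullet$. The trace splits this map. So $E_r(P)=E_r(G)\oplus E_r(Q)$, where
\begin{equation}\label{ssQ}
E_2^{s,2j}(Q)=H^s(S,(B\otimes\cL)^G)\Longrightarrow \Kb_{2j-s}Q.
\end{equation}

\section{Cohomology of the perfected height strata}\label{sec:perf}

An \emph{equivariant module} is a comodule $M$ over the flat Hopf algebroid $(R,\Map(S,R))$. Such modules form a locally Noetherian category. The complex $\Map(S^\bullet,R)\otimes_RM$ computes $H^*(S,M)$; this is the cohomology that appears in \eqref{ssQ}. Let $D^*(M)$ be the corresponding cohomology with supports in $\fm$, so that there is a spectral sequence
\[
H^a(S,H^i_\fm M)\Longrightarrow D^{a+i}(M).
\]
A \emph{lattice} in a finite projective equivariant $A$-module is a finitely generated equivariant $R$-submodule that spans it.

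For $U\subset G\times S_h$ open, let $R_U$ be the normalization of $R$ in $B^U$, and let $J_U$ be the radical of $(u)$ in $R_U^{\mathrm{perf}}$. If $L\subset B^U$ is a lattice and $a$ is large, then $u^aL$ is $\varphi$-stable and
\begin{equation}\label{JU}
J_U=\colim_\varphi u^aL.
\end{equation}
Put $J=\bigcup_UJ_U$ and $\DD^b=D^b(J)$. For $0\leq j\leq d$, choose $V'\subset\Q_p^d$ of codimension $j$, with stabilizer $G_{V'}\subset G$, and put
\[
\Pi_j=\Ind_{G_{V'}}^G\bigl({\det}_{V'}^{-h}\otimes\operatorname{St}(\Q_p^d/V')\bigr),\qquad b_j=d(h+2)-j(h+1).
\]
Here $\operatorname{St}$ is the smooth Steinberg representation. Let $F=\mathbb C_p^\flat$ and $t=p^\flat$.

\begin{proposition}\label{perfect}
We have $\DD^b=0$ unless $b=b_j$ for some $j$. There is a $G$-equivariant almost isomorphism $\DD^{b_j}\otimes_k\cO_F/t\cong\Pi_j\otimes_k\cO_F/t$, and $\F_{p^h}^\times\subset S_h$ acts on $\DD^{b_j}$ by $\nu^{d-j}$. Moreover, $D^*(J_U\otimes\nu^i)$ is finite for every open $U$ and every power $\nu^i$ of the norm character of $S$.
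\end{proposition}

The almost module $M\otimes_k\cO_F/t$ detects whether a vector space $M$ is finite, and if so its dimension. Hence $\DD^{b_j}$ is an admissible representation of $G$, and we may replace it by $\Pi_j$ when we prove that cohomology vanishes.

Let $X$ be the locus $u\neq0$ in the perfected open unit polydisc over $F$ with coordinates $u_h,\dots,u_{n-1}$. Let $\widetilde X\to X$ be the $G\times S_h$-torsor given by $B$. Let $N$ be the Banach--Colmez space $H^1(\cO(-1/h))$ over $F$, and let $Z\subset\Q_p^d\otimes N$ be the open locus of $\Q_p$-independent tuples. The next lemma is the two-tower isomorphism of \cite[\S 2]{BMR}, also used in \cite{OAIa}. We recall the argument.

\begin{lemma}\label{towers}
There is a $G\times S_h$-equivariant $S$-torsor $\widetilde X\to Z$ whose pushout along the reduced norm is trivial.
\end{lemma}

\begin{proof}
Let $\mathcal M$ classify exact sequences $0\to\cO^d\to\cO(1/n)\to\cO(1/h)\to0$ on the Fargues--Fontaine curve. At a geometric point, the classification of bundles shows that $d$ independent sections of $\cO(1/n)$ span a subbundle with quotient $\cO(1/h)$. It also shows that an extension of $\cO(1/h)$ by $\cO^d$ is $\cO(1/n)$ exactly when its class lies in $Z$. By \cite[Theorem III.4.5]{FS}, $\mathcal M$ is thus an $\operatorname{Aut}\cO(1/n)$-torsor over $Z$, and an $\operatorname{Aut}\cO(1/h)$-torsor over the space of independent $d$-tuples of sections. The latter space is $\widetilde X/S_h$. To see this, restrict the description of infinite-level Lubin--Tate space in \cite[\S 6.4]{SW} to the locus where the last $h$ Drinfeld basis vectors vanish and $u\neq0$.

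Let $\sum c_ix^i$ be the universal isomorphism $\bG^0\to\Gamma_h$. Compatibility with $[p]$ gives $c_i^{p^h}=u^ic_i+\sum_{j<i}r_{ij}c_j$ with $r_{ij}\in R$, so the $c_i$ are integral. We obtain a homomorphism $\bG\to\Gamma_h$ over $\cO^+_{\widetilde X}$. It kills the Tate module, because the base is reduced. Dieudonn\'e theory \cite{SW} turns it into a pointwise nonzero map $\cO(1/n)/\cO^d\to\cO(1/h)$, which is an isomorphism by stability. This defines an equivariant map $\widetilde X\to\mathcal M$.

The determinant of an exact sequence gives a map $\mathcal M\to\Q_p^\times$, on which the automorphism groups act through their reduced norms. Its valuation is constant on $\widetilde X$, since it descends to the connected space $X$. Hence $\widetilde X$ is one fiber of this valuation, and both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{perfect}]
For a partially proper diamond over $F$, write $H_c^*$ for compactly supported \'etale cohomology with coefficients in $\cO^+/t$, viewed as an almost module. This sheaf is compatible with quasi-pro-\'etale pullback. So we have excision and, for profinite torsors, Hochschild--Serre spectral sequences.

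\emph{The Lubin--Tate side.} Let $R'$ be a finite $R$-algebra. The $t$-adic completion of $R'^{\,\mathrm{perf}}\otimes_k\cO_F$ defines an affinoid perfectoid space. Let $X'$ be its open subspace on which the $u_i$ are topologically nilpotent. Then $R\Gamma_c(X')$ is the fiber of restriction from the whole space to $\bigcup_i\{|u_i|\geq|t|^\delta\}$, in the colimit as $\delta\to0$. Affinoid perfectoids are almost acyclic for $\cO^+/t$. For a product $f$ of some of the $u_i$, we have an almost isomorphism
\[
\colim_\delta\cO^+(\{|f|\geq|t|^\delta\})/t\cong R'^{\,\mathrm{perf}}[1/f]\otimes_k\cO_F/t.
\]
The \v Cech complex thus gives $H_c^*(X')=H_\fm^*(R'^{\,\mathrm{perf}})\otimes\cO_F/t$, naturally in $R'$. Taking $R'=R_U$ and $R'=R_U/u$ and using excision, we get
\[
H_c^*(\widetilde X/U)=H^*_\fm(J_U)\otimes\cO_F/t.
\]
For a lattice $L$, a power of $u$ factors through a free module and so kills $H^i_\fm L$ for $i<d$. By \eqref{JU}, the groups above are concentrated in degree $d$. The Hochschild--Serre spectral sequences for $\widetilde X\to Z$ and $\widetilde X\to\widetilde X/U$ now give
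\begin{equation}\label{twoHS}
\DD^b\otimes\cO_F/t=H_c^b(Z),\qquad H^a(U,\DD^b)\Longrightarrow D^{a+b}(J_U).
\end{equation}

\emph{Linear subspaces.} Let $V'\subset\Q_p^d$ have dimension $i$. The sequence $0\to\cO(-1)\to\cO\to\mathbb C_p\to0$ on the curve for $\Q_{p^h}$ gives $V'\otimes N=\mathbb A^i_{\mathbb C_p}/\Q_{p^h}^i$ \cite[\S II.2]{FS}. Apply the primitive comparison theorem \cite[Theorem 5.1]{Scholze} to $\mathbb P^i$ and $\mathbb P^{i-1}$. It shows that $H_c^*(\mathbb A^i)$ is $\cO_F/t$ in degree $2i$, with trivial action of the affine group. Hence
\[
H_c^*(V'\otimes N)=\colim_m H^{*-2i}(p^{-m}\Z_{p^h}^i,\cO_F/t),
\]
with corestrictions as transition maps. These are bijective in the top degree and zero below it. The colimit is thus free of rank one, in degree $i(h+2)$. The group $G_{V'}$ acts on it by $\det_{V'}^{-h}$, and $\F_{p^h}^\times$ acts by $\nu^i$.

\emph{The complement.} We use flags as in \cite{SS}. For a flag $\ff$ of proper subspaces of $\Q_p^d$, with zero allowed, let $V_\ff$ be its smallest member. For the empty flag put $V_\ff=\Q_p^d$. The pairs $(\ff,\xi)$ with $\xi\in V_\ff\otimes N$ form an augmented semisimplicial space, proper over $N^d$. Over $Z$ only the empty flag occurs. Over any other point the fiber is the nerve of a profinite poset with a least element, so it is acyclic. We obtain a spectral sequence
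\[
E_1^{r,*}=\bigoplus_\ff\Ind_{G_\ff}^GH_c^*(V_\ff\otimes N)\Longrightarrow H_c^*(Z),
\]
where $\ff$ runs over the $G$-orbits of flags with $r$ members. Its row $(d-j)(h+2)$ is induced from the Tits complex of $\Q_p^d/V'$. That row has cohomology $\Pi_j\otimes\cO_F/t$, in column $j$ only. The total degrees $b_j$ differ by at least two, so there are no further differentials.

With \eqref{twoHS}, this proves the claims about $\DD^b$. Admissible representations have finite cohomology \cite{Lazard}, so $D^*(J_U)$ is finite. By Lemma \ref{towers}, $\nu^i$ defines a constant local system on $Z$. Twisting by it changes $\DD^b$ only by a character, so the same conclusion holds.
\end{proof}

\section{Removing the perfection}\label{sec:deperf}

The group $S$ may have $p$-torsion, so we use a weak form of Poincar\'e duality. Write $M^\vee$ for the Pontryagin dual.

\begin{lemma}\label{duality}
Let $(M_i)$ be a filtered system of finitely generated equivariant modules with each $H^*(S,M_i^\vee)$ finite. Then $\colim H^*(S,M_i)$ is finite, respectively zero, if and only if $\lim H^*(S,M_i^\vee)$ is.
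\end{lemma}

\begin{proof}
Let $S'\subset S$ be an open normal uniform subgroup. It is a Poincar\'e duality group, and $S$ acts trivially on its orientation \cite{Lazard}. Choose a homogeneous system of parameters $\zeta_1,\dots,\zeta_c$ for $H^*(S/S',k)$. Let $\mathcal Z$ be the tensor product of the fibers of the maps $\zeta_i\colon k\to k[|\zeta_i|]$. It is a perfect complex over $k[S/S']$ \cite{BC}, and it is self-dual up to a shift. Homotopy orbits and homotopy fixed points for $S/S'$ agree after tensoring with $\mathcal Z$. So $H^*(S,M_i\otimes\mathcal Z)$ and $H^*(S,M_i^\vee\otimes\mathcal Z)$ are naturally dual, up to a shift.

It remains to see that tensoring with $\mathcal Z$ affects neither finiteness nor vanishing, for the colimit or for the limit. This follows from the long exact sequences by induction on the degree, because both groups vanish in negative degrees and $|\zeta_i|>0$.
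\end{proof}

The map from $\operatorname{Spec}k[[u_1,\dots,u_{n-1}]]$ to the stack of $p$-divisible groups of height $n$ and dimension one is surjective. It is also flat, because it is versal at each truncation level \cite{Illusie}. Call a finitely generated module \emph{geometric} if it is equipped with a descent datum along this map. Geometric modules are equivariant, and they form an abelian category.

Inverting $u$ in a geometric $R$-module gives $\cF_A$ for some finite-dimensional representation $\cF$ of $\cG$. Conversely, each such $\cF_A$ has a geometric lattice, because a comodule over a flat Hopf algebroid on a Noetherian ring is the union of its finitely generated subcomodules. By the Kodaira--Spencer isomorphism, the canonical module of $k[[u_1,\dots,u_{n-1}]]$ is geometric. That of $A$ is $\Omega_A$, where $\Omega=\det(V\otimes\omega_{\Gamma_h})$.

Let $\Psi^*$ be a cohomological $\delta$-functor on finite-dimensional representations of $\cG$ that vanishes in negative degrees. Extend it by filtered colimits, and write $\Psi^*(\cF_A)$ for its value on $\cF$. An injective resolution of $\cF$ gives a spectral sequence
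\begin{equation}\label{delta}
H^a(\cG,\Psi^b(\Bt)\otimes\cF)\Longrightarrow\Psi^{a+b}(\cF_A),
\end{equation}
compatible with Yoneda products. For $\cF$ induced from a subgroup $\mathcal U$, it reads $H^a(\mathcal U,\Psi^b(\Bt))\Rightarrow\Psi^{a+b}(\Bt^{\mathcal U})$.

\begin{proposition}\label{finite}
For every geometric module $M$ and every $i$, the group $D^*(M\otimes\nu^i)$ is finite.
\end{proposition}

\begin{proof}
The twist plays no role, and we suppress it. We use downward induction on $h$ for modules killed by $I_h$. For $h=n$ the module is finite and the claim is clear. For $h<n$, the induction hypothesis covers $u$-power torsion modules, so we may assume that $M$ is a lattice.

Let $\Theta$ send a vector space to its double dual modulo itself. This functor is exact, and it kills exactly the finite-dimensional spaces. Put $\Psi^b(\cF_A)=\colim_L\Theta D^b(L)$, with $L$ running over all lattices. This is a $\delta$-functor. By induction, $\Psi^b(\cF_A)=\Theta D^b(L)$ for every geometric lattice $L$. By \eqref{delta}, it suffices to show that $M^b:=\Psi^b(\Bt)$ vanishes for all $b$.

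\emph{Step 1: $\Psi^b(B)\to M^b$ is surjective, so $T$ acts trivially on $M^b$.} We use induction on $b$. Fix an open $U\subset G\times S_h$ and a $\varphi$-stable geometric lattice $L\subset B^U$ with $\colim_\varphi L=J_U$. The system $\Psi^b((B^U)^{1/q^m})$, indexed by $m$, is $\Theta D^b(L)$ with transition maps $\varphi$. Consider the spectral sequences
\[
H^a(T_m\rtimes U,M^{b'})\Longrightarrow\Psi^{a+b'}((B^U)^{1/q^m}).
\]
The rows $b'<b$ are essentially constant ind-systems, because restriction kills $H^{>0}(T_m,k)$. The part of $\Psi^b$ of positive filtration is obtained from these rows by finitely many kernels, cokernels and extensions. So it is essentially constant as well. The quotient by this part embeds in $M^b$, and hence has injective transition maps. It follows that the kernels of $\varphi^m$ on $\Theta D^b(L)$ stabilize.

This says that, for some $m$, $\varphi$ has finite kernel on $D^b(L)/\ker\varphi^m$. The $\varphi$-power torsion in this module has finite codimension, since $D^b(J_U)$ is finite. It has finite socle, so it is an Artinian $k[\varphi]$-module. Thus $\varphi$ also has finite cokernel on $D^b(L)/\ker\varphi^m$. Therefore $\Psi^b(B^U)\to\Psi^b(\Bt^U)$ is surjective, and we pass to the colimit over $U$.

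\emph{Step 2: a generator $\theta\in\Lambda^e$ acts by zero on $\Psi^*(B)$.} For small $U$, lift $\theta$ to $H^e(T\rtimes U,k)$. Transport it by Frobenius to a class $\theta_1\in H^e(T_1\rtimes U,k)$. Corestriction is bijective in degree $e$, so we can scale the integral on $T/T_1$ and shrink $U$ to get $\operatorname{cor}(\theta_1)=\theta$. The integral defines an $S$-equivariant $B^U$-linear map $\tau\colon(B^U)^{1/q}\to B^U$. The class $\theta$ defines an element of $\Ext^e(B^U,B^U)$ in equivariant modules. The identity $\operatorname{cor}(\theta_1)=\theta$ says that this element is the composite
\begin{equation}\label{theta}
B^U\subset(B^U)^{1/q}\xrightarrow{\ \theta^{1/q}\ }(B^U)^{1/q}[e]\xrightarrow{\ \tau\ }B^U[e].
\end{equation}

The operator $\kappa=\tau\varphi^{-1}$ is $q^{-1}$-linear, so it preserves $L'=u^{-a}L$ for all large $a$. Since $\Ext^e(L,-)$ commutes with filtered colimits, for large $a$ the class $\theta$ lifts to $\Ext^e(L,L')$ and the factorization \eqref{theta} holds there. The induced map $\theta\colon D^b(L)\to D^{b+e}(L')$ then satisfies $\theta=\kappa\theta\varphi$. Hence $\theta=\kappa^m\theta\varphi^m$ for all $m$. So $\theta$ kills the $\varphi$-power torsion and has finite rank. This means that $\Theta(\theta)=0$.

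By Step 1, the spectral sequence $\Lambda^a\otimes M^b\Rightarrow\Psi^{a+b}(B)$ is generated over $\Lambda$ by permanent cycles. Hence $\Psi^*(B)\cong\Lambda\otimes M^*$ is free over $\Lambda$. Step 2 now forces $M^*=0$.
\end{proof}

By Proposition \ref{finite} and the Artin--Rees lemma, we obtain a $\delta$-functor
\[
\Db^*(\cF_A)=\lim_aD^*(u^aL),
\]
which is independent of the lattice $L\subset\cF_A$.

\begin{proposition}\label{deperf}
Let $1\leq h<n$, with $p$ arbitrary.
\begin{enumerate}
\item For finite-dimensional $\cF$, the groups $H^*(S,\cF_A)$ and $\Db^*(\cF_A)$ are finite. The first vanishes if and only if $\Db^*((\cF^*\otimes\Omega)_A)$ does.
\item We have $\Db^b(\Bt)=\DD^b$, with trivial action of $T$. For every closed $U\subset G\times S_h$, the map $\Db^*(B^U)\to\Db^*(\Bt^U)$ is surjective.
\item The representation $\MM^b_h=H^b(S,\Bt)$ of $G$ is admissible. The groups $T$ and $\mu=\F_{p^h}^\times\cap\ker\nu$ act trivially on it.
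\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be geometric. By local duality, $M^\vee$ is a shift of $R\Gamma_\fm$ of the Grothendieck dual of $M$, whose cohomology modules are geometric. So $H^*(S,M^\vee)$ is finite by Proposition \ref{finite}, and $H^*(S,M)$ is finite by Lemma \ref{duality}. For a lattice $M\subset\cF_A$, local duality also gives
\begin{equation}\label{locdual}
\Db^{*+d}((\cF^*\otimes\Omega)_A)=\lim_aH^*(S,(u^{-a}M)^\vee).
\end{equation}
We prove the three statements together, by downward induction on $h$.

(1) By \eqref{locdual} and Lemma \ref{duality}, it suffices to show that $H^*(S,M[1/u])$ is finite for a geometric lattice $M$. We know that $H^*(S,M)$ and $D^*(M)$ are finite. Filtering by supports, we are left with the complexes $(R\Gamma_{I_r}M)[1/u_r]$ for $h<r<n$.

Fix such an $r$. Let $\bG'$ be the universal deformation of $\Gamma_r$ over $R'=k[[u_h,\dots,u_{r-1}]]$, with maximal ideal $\fm'$. Put $G'=\GL_{n-r}(\Z_p)$ and $T'=\Hom(\Z_p^{n-r},T_p\bG')$. Let $\Bt_r$ be the ring $\Bt$ for height $r$.

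Over $R[1/u_r]/I_r^a$, trivialize the \'etale part of $\bG$ and the reduction modulo $I_r$ of its connected part. This gives a Galois extension with group $G'\times S_r$. By Lubin--Tate theory it is an algebra over $R'/\fm'^a$, and it is flat because $\fm'$ generates the regular ideal $I_r$. The splittings of the connected-\'etale sequence form a $T'$-torsor over it. The ring of this torsor is a flat lift of the perfect ring $\Bt_r$, so it is canonically $\Bt_r\otimes_kR'/\fm'^a$. The same holds for its rings of $S$-cochains, whose reductions are also perfect.

The pullback of $M$ to this torsor comes from its value $M'$ on $\bG'\times(\Q_p/\Z_p)^{n-r}$. This is a geometric $R'$-module for height $r$, with an action of $T'\rtimes G'$. By descent, it suffices to prove the finiteness of
\begin{equation}\label{boundary}
H^*\bigl(S_r\times G',\,R\Gamma(T',\MM_r^b\otimes_kR\Gamma_{\fm'}M')\bigr)
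\end{equation}
for each $b$.

We claim that $T'$ acts trivially on $\MM^b_r\otimes R'/\fm'^a$. By (3) for $r$, it acts trivially on the $\fm'$-adic graded pieces. Hence $p^mT'$ acts trivially for some $m$. The automorphism $\varphi\otimes1$ intertwines the action of $T'$ with its pullback along multiplication by a positive power of $p$. Indeed, this is an identity between two ring maps out of the perfect ring $\Bt_r$, and it holds modulo the nilpotent ideal $\fm'$. Conjugating by powers of $\varphi\otimes1$ proves the claim.

The modules $H^c(T',M')$ are Ext groups from $R'$ to $M'$ over the coordinate ring of the formal group $(\bG'^\vee)^{n-r}$. A Koszul complex shows that they are finitely generated, so they are geometric. Choose an open normal $U\subset G'$ that acts trivially on them. By (3) for $r$, each $H^s(U,\MM_r^b)$ is a finite representation of $S_r$ whose composition factors are powers of $\nu$. Proposition \ref{finite} at height $r$ shows that $D^*(H^s(U,\MM_r^b)\otimes H^c(T',M'))$ is finite. By Hochschild--Serre, so is \eqref{boundary}.

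(2) Let $U$ be open. For large $a$, each finite group $D^b(u^aL)$ in \eqref{JU} splits into a part on which $\varphi$ is nilpotent and a part on which it is bijective. The second part is $D^b(J_U)$, independently of $a$. The limit $\Db^b(B^U)$ is finite by (1), so it splits in the same way. Hence $\Db^b(\Bt^U)=\colim_\varphi\Db^b(B^U)=D^b(J_U)$, and $\Db^b(B^U)$ surjects onto it. Closed subgroups follow by passing to colimits. Finally, $(\DD^b)^U$ is finite for open $U$, so it is fixed by some $T_m$. Since $\varphi$ acts bijectively on it, it is fixed by $T$.

(3) Let $U\subset G$ be open and let $\chi$ be a character of $\mu$. Let $U_m\subset S_h$ be the congruence subgroups, and put $\mathcal U_m=T_m\rtimes(U\times U_m)$. Apply Lemma \ref{duality} to the lattices in the $\chi$-eigenspaces of all the $\Bt^{\mathcal U_m}$. By \eqref{locdual} and \eqref{delta}, the $\chi$-part of $H^*(S,\Bt^U)$ is finite, respectively zero, provided that the $\chi^{-1}$-part of
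\[
\lim_m H^*(\mathcal U_m,\DD^b\otimes\Omega)
\]
is so for every $b$. The transition maps are corestrictions. They retain only the top cohomology of $T_m$ and of $U_m$, so the limit is a shift of $H^*(U,\DD^b\otimes\Omega\otimes\Lambda^e)$. This is finite.

The group $\mu$ acts trivially on it. For $\DD^b$ this is Proposition \ref{perfect}. For $\Omega\otimes\Lambda^e$ it holds because $\omega_{\Gamma_h}\otimes\det W$ is the determinant of the Dieudonn\'e module modulo $p$. Thus $\mu$ acts trivially on $\MM_h^*$, and $H^*(S,\Bt^U)$ is finite for all open $U\subset G$. The spectral sequence $H^a(U,\MM_h^b)\Rightarrow H^{a+b}(S,\Bt^U)$ and induction on $b$ show that each $\MM_h^b$ is admissible. Then $T$ acts trivially by the argument in (2).
\end{proof}

\section{Restriction to the Iwahori subgroup for $n\leq p$}\label{sec:iwahori}

\begin{proposition}\label{vanishing}
Suppose that $d\geq2$ and $n=d+h\leq p$. Let $E$ be an algebraic representation of $\GL_d$ whose weights lie in $[1,h]^d$. Then $H^*(G,\cL\otimes E\otimes\Pi_j)=0$ for $0\leq j\leq d$.
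\end{proposition}

Let $\cI\subset P$ be the standard Iwahori subgroup. Call a representation $M$ of $G$ \emph{stable} if $H^*(G,M)\to H^*(\cI,M)$ is bijective. The indices of $\cI$ and $P$ are prime to $p$. So stability implies $H^*(G,\cL\otimes M)=0$, and it follows from $H^*(\cI,M)=0$. It satisfies two-out-of-three in short exact sequences.

Let $\cJ\subset G$ be one of the $d-1$ minimal parahoric subgroups properly containing $\cI$. Its quotient by its pro-$p$ radical $\cJ_1$ is $\overline\cJ=\GL_2(\F_p)\times(\F_p^\times)^{d-2}$. We have $k[\cJ/\cI]=k\oplus\st$, where the Steinberg representation $\st$ of $\overline\cJ$ is simple, projective and self-dual.

\begin{lemma}\label{criterion}
If $H^*(\cJ,\st\otimes M)=0$ for each such $\cJ$, then $M$ is stable.
\end{lemma}

\begin{proof}
The Hecke algebra of $(G,\cI)$ acts on $H^*(\cI,M)$. For a simple reflection $s$, the idempotent $1+\mathsf T_s$ projects onto the cohomology of the corresponding $\cJ$. The hypothesis says that every $\mathsf T_s$ acts by zero. Then so does every $\mathsf T_w$ with $w\neq1$. The idempotent $\sum_w\mathsf T_w$, which projects onto $H^*(G,M)$, is therefore the identity.
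\end{proof}

Let $\Delta$ be the diagonal torus of $\overline\cJ$, and let $\Delta'$ be a nonsplit maximal torus. In characters, $\Ind_\Delta1-\Ind_{\Delta'}1=2\,\st$. All three modules are projective, so
\begin{equation}\label{mult}
2\dim\Hom_{\overline\cJ}(\st,X)=\dim X^\Delta-\dim X^{\Delta'}
\end{equation}
for every finite representation $X$. Call a weight in $\Z^d$ \emph{invariant} if it is trivial on $\Delta$, that is, if all its coordinates are divisible by $p-1$.

In this section, flags consist of nonzero proper subspaces. For a flag $\ff$ of coordinate subspaces, let $G_\ff$ be its stabilizer and $\mathfrak g_\ff$ its Lie algebra. Consider the groups $\cJ_1\cap G_\ff$ and, for $\ff$ nonempty, the pro-$p$ radical of $\cI\cap G_\ff$. Each has the form $1+\mathfrak a$, where $\mathfrak a$ is spanned by multiples of matrix units. For suitable real numbers $x_a$, the valuation $v(p^me_{ab})=m+x_b-x_a$ is at least $1/(d-1)$ on $\mathfrak a$. In the first case this holds because the lattice chain of $\cJ$ has period $d-1$. In the second it holds because the diagonal blocks have size at most $d-1$.

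Since $d<p$, these groups are $p$-valued. Their cohomology is therefore the abutment of a natural spectral sequence that starts from the Chevalley--Eilenberg complex of $\operatorname{gr}(\mathfrak a/p)$ \cite{Lazard,Sorensen}. This complex has the weights of $\bigwedge\mathfrak g_\ff^*$, and we denote it by that symbol. After filtering $E$, we may always assume that the pro-$p$ group under discussion acts trivially on $E$.

\begin{proof}[Proof of Proposition \ref{vanishing}]
We show that $E\otimes\Pi_j$ is stable. Write $\epsilon_1,\dots,\epsilon_d$ for the standard weights.

\emph{The case $j=0$.} The weights of $X=\bigwedge\mathfrak{gl}_d^*\otimes E\otimes\det^{-h}$ lie in $[2-n,d-1]^d\subset[2-p,p-2]^d$. The only invariant one is zero, so $\dim X^\Delta\leq\dim X^{\Delta'}$. By \eqref{mult}, $\st$ does not occur in $X$, and Lemma \ref{criterion} applies.

\emph{The case $0<j<d$.} We show that $H^*(\cI,E\otimes\Pi_j)=0$. Resolve the Steinberg representation by the Tits complex and apply the Mackey formula. It then suffices to show that $\bigwedge\mathfrak g_\ff^*\otimes E\otimes\det_{V'}^{-h}$ has no invariant weight, for each coordinate flag $\ff$ whose smallest member $V'$ has codimension $j$.

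Suppose that a monomial has invariant weight $\lambda$. Let $a$ run over the coordinates of $V'$, and $b$ over the others. Each $\lambda_a$ lies in $[2-n,d-1]$, so $\lambda_a=0$. The coefficients contribute at most $0$ to $\sum_a\lambda_a$. The only roots of $\mathfrak g_\ff^*$ that contribute are the $\epsilon_b-\epsilon_a$, and they contribute $-1$. So none of these roots occurs in the monomial. Then $\lambda_b\in[2-j,h+j-1]$ with $h+j-1\leq p-2$, so $\lambda_b=0$. But $\sum_b\lambda_b\geq j$, a contradiction.

\emph{The case $j=d$.} In the Tits complex, group each flag $\ff$ that contains no hyperplane with the flags obtained by adding a hyperplane to it. This resolves $\Pi_d$ by representations $\Ind_{G_\ff}^G(\mathcal C_\ff/k)$, where $\mathcal C_\ff$ denotes the locally constant functions on the hyperplanes containing all members of $\ff$. We treat these one at a time.

Put $X_\ff=\bigwedge\mathfrak g_\ff^*\otimes E$. Its weights lie in $[2-d,n-1]^d$ and have positive sum. An invariant weight thus has some coordinate $\lambda_b=p-1$. This forces $n=p$. It also forces the monomial to contain every root $\epsilon_b-\epsilon_c$ and no root $\epsilon_c-\epsilon_b$. So $b$ is unique, $\lambda=(p-1)\epsilon_b$, and the members of $\ff$ lie in the coordinate hyperplane $H_b$ that omits $b$. The monomials of this weight are exactly the invariant monomials of $X_{\ff\cup H_b}$. Hence restriction gives an isomorphism
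\begin{equation}\label{match}
X_\ff^\Delta\xrightarrow{\ \cong\ }\bigoplus_bX_{\ff\cup H_b}^\Delta.
\end{equation}
For nonempty $\ff$, the Mackey formula now gives $H^*(\cI\cap G_\ff,E\otimes\mathcal C_\ff/k)=0$, as required.

For the empty flag we use Lemma \ref{criterion}. Number the coordinates so that the factor $\GL_2$ of $\overline\cJ$ involves the first two. The $\cJ$-orbits of hyperplanes are represented by $H_1$ and by the $H_b$ with $b>2$. The stabilizer of $H_1$ maps onto a Borel subgroup $\mathcal B\subset\overline\cJ$, and the other stabilizers map onto $\overline\cJ$. We must show that
\begin{equation}\label{last}
\Hom_{\overline\cJ}(\st,X_\emptyset)\to\Hom_{\mathcal B}(\st,X_{H_1})\oplus\bigoplus_{b>2}\Hom_{\overline\cJ}(\st,X_{H_b})
\end{equation}
is bijective.

The weights $(p-1)\epsilon_b$ with $b>2$ are trivial on $\Delta'$ as well as on $\Delta$. By \eqref{mult}, the last sum vanishes. For the same reason, $\st$ occurs in $X_\emptyset$ only in the summand $X'$ on which $\lambda_1+\lambda_2=p-1$ and the other coordinates are zero. There $0\leq\lambda_2\leq p-1$, so $\lambda_1+p\lambda_2=(p-1)(1+\lambda_2)$ is not divisible by $p^2-1$. Thus $X'^{\Delta'}=0$.

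The space $X'^\Delta$ is the sum of the weight spaces for $(p-1)\epsilon_1$ and $(p-1)\epsilon_2$, which the Weyl element interchanges. By \eqref{mult} and \eqref{match}, the source of \eqref{last} has dimension $\dim X_{H_1}^\Delta$. So does the target, since $\st|_{\mathcal B}=\Ind_\Delta^{\mathcal B}k$. Finally, a nonzero map $\st\to X'$ sends $\st^\Delta$ to a nonzero Weyl-stable subspace of $X'^\Delta$. This subspace has a nonzero component of weight $(p-1)\epsilon_1$, which survives in $X_{H_1}$. So \eqref{last} is injective, and hence bijective.
\end{proof}

\section{A surviving class for $n>p$}\label{sec:class}

In this section $n>p$ and $h=n-2$. Thus $d=2$, $h\geq p-1$, and $\cL=\st=\operatorname{Sym}^{p-1}V$. For a closed subgroup $U\subset G$, the torsor $\Bt$ gives a ring map
\[
\iota\colon H^*(T\rtimes U,k)\to H^*(S,B^U).
\]
We first realize its source topologically.

Let $U$ be open and $G_m\subset U$. Put $\mathcal A_m=\Hom(\Z_p^2,\Z/p^m)$, and consider the topological group $\mathcal K_m=\mathrm B\mathcal A_m\rtimes U/G_m$. Its $\Kb$-cohomology is even, and $\Kb^0(\mathcal K_m)$ is the Hopf algebra of the finite group scheme $T/p^m\rtimes U/G_m$. Let ${}'E_r(U)$ be the colimit over $m$ of the multiplicative spectral sequences of the cobar constructions $\Kb^{\mathcal K_m^\bullet}$. Then ${}'E_2^{s,2j}(U)=H^s(T\rtimes U,k)$.

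\begin{lemma}\label{cycles}
The map $\iota$ takes permanent cycles of ${}'E_r(U)$ to permanent cycles of $E_r(U)$.
\end{lemma}

\begin{proof}
The ring $\pi_0(C^s)^{\mathrm B\mathcal A_m}$ classifies homomorphisms $(\Z/p^m)^2\to\bG$. Let $\widetilde C^\bullet$ be the factor of $L_{\K(h)}((C^\bullet)^{\mathrm B\mathcal A_m})$ on which the induced map to $\bG^{\text{\'et}}[p^m]$ is an isomorphism. The group $\mathcal K_m$ acts on $\mathrm B\mathcal A_m$ by affine transformations, and hence on $\widetilde C^\bullet$. The map $C_U^\bullet\to\widetilde C^\bullet$ is equivariant for the trivial action on its source, because spaces of maps out of an \'etale algebra are discrete. On $\Kb_0$ it is a torsor under $T/p^m\rtimes U/G_m$. By faithfully flat descent, the first map in
\[
\Kb\otimes C_U^\bullet\longrightarrow\operatorname{diag}\,(\Kb\otimes\widetilde C^\bullet)^{\mathcal K_m^\bullet}\longleftarrow\Kb^{\mathcal K_m^\bullet}
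\]
is an isomorphism on $E_2$-pages. The second map induces $\iota$. A permanent cycle in the colimit survives to any given page for some $m$, and the lemma follows.
\end{proof}

In both ${}'E_r(U)$ and $E_r(P)$ we have
\begin{equation}\label{sparse}
d_r=0\quad\text{for }2\leq r<2p-1.
\end{equation}
It is enough to check this with $\K(h)$ in place of $\Kb$. In the first case, the scalars $\mu_{p-1}\subset G$ act on the spectral sequence, through the character $\lambda^{\pm j}$ in internal degree $2j$. In the second, the central subgroup $\mu_{p-1}\subset S$ acts on the coefficients in the same way, so the $E_2$-page vanishes unless $p-1$ divides $j$.

\begin{lemma}\label{odd}
If $p$ is odd, then ${}'E_r(G_1)$ degenerates at $E_2$, and $\iota$ is injective for $U=G_1$.
\end{lemma}

\begin{proof}
Each $y\in\Lambda^1=\Hom(T,\mathbb G_a)$ extends to a homomorphism on $T\rtimes G_1$ that is trivial on $G_1$. Hence $H^*(T\rtimes G_1,k)=\Lambda\otimes H^*(G_1,k)$. The group $G_1$ has cohomological dimension $4$. Its classes come from the cobar spectral sequence for $G_1$ alone, so they are permanent cycles by \eqref{sparse}.

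Form the same spectral sequence with $T\times T$ in place of $T$. Addition and the two projections give three maps to it from ${}'E_r(G_1)$. The class $y$ is primitive, meaning that the first map is the sum of the other two on $y$. If the differentials before $d_r$ vanish for $T$, then they vanish for $T\times T$, and $d_ry$ is primitive. The primitive elements form $\Lambda^1\otimes H^*(G_1,k)$, which lies in degrees at most $5$. By \eqref{sparse} we may assume $r\geq2p-1$, so $d_ry$ has degree at least $6$. Hence $d_ry=0$, which proves degeneration.

The ring $H^*(S,B^{G_1})$ acts on $\Db^*(B^{G_1})$ by cup products. The top row of \eqref{delta} gives an $H^*(T\rtimes G_1,k)$-linear edge map
\[
\Db^{*+b_0}(B^{G_1})\to H^*(T\rtimes G_1,\DD^{b_0}).
\]
Since $\DD^{b_0}$ is one-dimensional, the target is free of rank one. For the injectivity of $\iota$, it suffices to show that its generator is in the image. By Proposition \ref{deperf}(2), we need only check that the generator survives in $H^a(G_1,\DD^b)\Rightarrow\Db^{a+b}(\Bt^{G_1})$. The differential into row $b_1$ vanishes because $\F_{p^h}^\times$ acts on the two rows by the distinct characters $\nu^2$ and $\nu$. The differential into row $b_2$ vanishes because it has length $2h+3>4$.
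\end{proof}

\begin{proposition}\label{nonzero}
If $n>p$, then $\K(n-2)_*Q\neq0$.
\end{proposition}

\begin{proof}
We find a permanent cycle in $E_2^{p,0}(P)$ that does not come from $E_2(G)$. Its component in $E_2^{p,0}(Q)$ is then a nonzero permanent cycle. By \eqref{sparse} it is not a boundary, since $p<2p-1$. The proposition follows by \eqref{ssQ}.

\emph{Suppose that $p$ is odd.} Since $\dim W\geq p-2$, the representation $\Lambda^{p-1}$ has a summand $\det V\otimes V^{\otimes p-3}$. Also, $H^1(G_1,k)$ has a summand $\operatorname{Sym}^2V\otimes\det^{-1}$. Their tensor product maps onto the projective module $\operatorname{Sym}^{p-1}V$. Hence $\st$ is a summand of $H^p(T\rtimes G_1,k)$.

Since $\st$ is projective and $\st^P\neq0$, this summand contains a class $c$ with nonzero norm $c'=\sum_{g\in P/G_1}gc$. The class $c'$ is not $G$-invariant, because $\st^G=0$. By Lemmas \ref{cycles} and \ref{odd}, $\iota(c)$ is a permanent cycle, and so is its trace to $E_2(P)$. This trace restricts to $\iota(c')$ in $E_2(G_1)$. As $\iota$ is injective, $\iota(c')$ is not $G$-invariant. So the trace does not come from $E_2(G)$.

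\emph{Suppose that $p=2$.} Let $\xi\colon P\to\Z/2$ be the homomorphism given by half of the lower left entry. The class $\xi^2$ detects the first Chern class of a line bundle on $\mathrm B\Z/2$. So $\iota(\xi^2)$ is a permanent cycle by Lemma \ref{cycles}. The involutions
\[
g=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad g'=\begin{pmatrix}1&0\\2&-1\end{pmatrix}
\]
lie in $P$ and are conjugate in $G$, while $\xi(g)=0$ and $\xi(g')=1$. Put $U=\langle g'\rangle$, and let $x$ generate $H^2(U,k)$. If $\iota(\xi^2)$ came from $E_2(G)$, then conjugation would give $\iota(x)=0$ in $H^2(S,B^U)$. So $x$ would act by zero on $\Db^*(\Bt^U)$.

Consider $H^a(U,\DD^b)\Rightarrow\Db^{a+b}(\Bt^U)$. Let $b$ be minimal such that $\DD^b$ is not free over $k[U]$; it exists because $\DD^{b_0}$ is one-dimensional. Choose $z\in H^0(U,\DD^b)$ with $xz\neq0$. The lower rows have no higher cohomology, so $z$ is a permanent cycle. The class $xz$ can be hit only by a $d_2$ from row $b+1$, and that row is zero by Proposition \ref{perfect}. So $x$ acts nontrivially, a contradiction.
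\end{proof}

\section{Proof of the main theorem}

\begin{theorem}\label{main}
Let $p$ be a prime, let $n\geq1$, and let $Y$ be a nonzero finite $p$-local spectrum with trivial $\Sigma_p$-action. The Tate-Frobenius map
\[
\psi_Y\colon L_{n-1}L_{\K(n)}Y\longrightarrow(L_{\K(n)}Y)^{t\Sigma_p}
\]
is an equivalence if and only if $n\leq p$ or $Y$ has type at least $n-1$.
\end{theorem}

\begin{proof}
The cofiber of $\psi_Y$ is the $L_{n-1}$-local spectrum $Q\otimes Y$. If $Y$ has type $m$, then $\K(h)_*Y\neq0$ exactly when $h\geq m$. By the K\"unneth formula, $\psi_Y$ is an equivalence if and only if $\K(h)_*Q=0$ for $m\leq h\leq n-1$.

For $h=0$ this vanishing is Lemma \ref{rational}. For $h=n-1\geq1$ it follows from \eqref{ssQ}, because $\cL=0$. So $\psi_Y$ is an equivalence whenever $m\geq n-1$. If $n>p$ and $m\leq n-2$, it is not an equivalence by Proposition \ref{nonzero}.

It remains to treat $n\leq p$ and $1\leq h\leq n-2$. The $E_2$-page of \eqref{ssQ} is a filtered colimit of groups $H^*(S,(\cL\otimes\cF)_A)$, where $\cF$ runs over finite representations of $S_h$. By Proposition \ref{deperf}(1) and (2) and the spectral sequence \eqref{delta}, these groups vanish if
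\[
H^*(\cG,\DD^b\otimes\cL\otimes\cF^*\otimes\Omega)=0
\]
for all $b$. Take cohomology first for $T$ and then for $G$. By \eqref{Lambda} and Proposition \ref{perfect}, it suffices that
\[
H^*\bigl(G,\ \cL\otimes\det V\otimes{\textstyle\bigwedge}(V\otimes W)\otimes\Pi_j\bigr)=0
\]
for all $j$. Since $\dim W=h-1$, the weights of $\det V\otimes\bigwedge(V\otimes W)$ lie in $[1,h]^d$. Proposition \ref{vanishing} gives the vanishing, so $\K(h)_*Q=0$.
\end{proof}

\end{document}
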